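\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRpp}{\mathbb{R}_{>0}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathsf{T}}

\title{Approximate Conservation Laws of Chemical Reaction Networks:\\
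Optimal Elimination and Validity for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First integrals of the fast dynamics, called approximate conservation laws, obstruct the quasi-steady state reduction of chemical reaction networks. Desoeuvres et al.\ showed that simple laws are slower than their species, and that eliminating them restores non-degeneracy under completeness and independence conditions. We prove that, for every network with monomial rates and every scaling, a single Gaussian elimination gives variables in which no approximate conservation law remains. Their timescales obey an explicit formula and cannot be improved by any regular change of variables that is independent of the rate constants. Completeness then holds automatically, outside a proper algebraic set of rate constants and slow variables. This exceptional set is unavoidable, even for reversible networks of deficiency zero. For endotactic scalings we show that the orders of the concentrations persist for all times and that every class contains a quasi-equilibrium. The proof strengthens the recent persistence theorem for weakly reversible networks to a bound that does not depend on the scales. For complex-balanced networks whose concentrations have a common order, the reduction converges from every positive initial state, for any number of timescales, uniformly on $[0,\infty)$ and at the optimal rate.
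\end{abstract}

\section{Introduction}

{\em Chemical reaction networks} (CRNs) serve as models in catalysis, combustion and cell biology. Their rate constants and concentrations often cover many orders of magnitude, so that the dynamics has several timescales. Model reduction exploits this by replacing the equations of fast variables with algebraic constraints. It is justified by singular perturbation theory \cite{tikh,hopp,cardin}, and it was made algorithmic for multiple timescales in \cite{kruff}. The method needs non-degenerate steady states of each fast subsystem, and it breaks down when such a subsystem has first integrals.

Desoeuvres, Iosif, L\"uders, Radulescu, Rahkooy, Sei\ss{} and Sturm \cite{source} call these integrals {\em approximate conservation laws}. They prove that a simple linear, monomial or polynomial law is slower than the species on which it depends \cite[Theorems 18, 23, 25]{source}. Their main reduction result \cite[Theorem 37]{source} states that taking the laws as new variables makes the fast subsystem non-degenerate. It treats one timescale at a time and rests on \cite[Condition 36]{source}. This condition requires that quasi-steady states exist, that the faster subsystems are non-degenerate, and that there is a set of simple laws which is independent and {\em complete} at every such state and for all rate constants. Algorithms for testing completeness are given in \cite{companion}. Hyperbolicity must be tested separately, and the scaling may cease to be valid along a trajectory.

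In this paper we determine how much of this can be proved instead of assumed.

First, the elimination needs no hypothesis. Theorem~\ref{th:elim} removes the approximate conservation laws of all timescales at once and shows that the resulting timescales are optimal. Linear combinations of species with their own timescales occur in \cite{kang}, and hidden timescales of general systems are computed in \cite{lrw}, given a suitable critical manifold at each stage. Our construction is a Smith normal form, a tool known for linear systems with several timescales \cite{lou,murota}. We apply it to the scaled stoichiometric matrix, where it gives a global transformation of the nonlinear system.

Second, completeness is generic in every network and for every scaling (Theorem~\ref{th:generic}). The reason is that the elimination produces a vertically parametrized system of full rank, to which the transversality argument of Feliu, Henriksson and Pascual-Escudero \cite{fhp} applies. For weakly reversible scalings, existence and non-degeneracy at all faster levels become conclusions too (Corollary~\ref{cor:wr}). The same statement without an exceptional set is false, as we show in Section~\ref{sec:case}.

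Third, endotactic scalings stay valid forever (Theorem~\ref{th:alltime}). Boundedness and persistence of weakly reversible systems were proved recently by OpenAI \cite{openai}; see also \cite{cnp,craciun}. The bounds in \cite{openai} depend on the rate constants and on the initial concentrations, which degenerate in a singular limit. We extend that construction so that the bounds do not depend on the scales. In particular, for a complex-balanced system the ratios of the concentrations to their equilibrium values satisfy a bound that depends only on the network and on the initial ratios (Corollary~\ref{cor:cb}). For steady states, a bound that is uniform under rescaling of the linkage classes appears in \cite{peng}.

Fourth, hyperbolicity is automatic at balanced states. If the concentrations have a common order, it holds globally, and the reduction is accurate uniformly in time (Theorem~\ref{th:balanced}). The quasi-equilibrium limit of balanced networks with two timescales was studied in \cite{bothe,fkw,mps}.

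Section~\ref{sec:models} describes the models and Section~\ref{sec:laws} the conservation laws. Section~\ref{sec:reduction} contains the four theorems and their proofs. After the conclusions, Section~\ref{sec:case} treats a network to which \cite[Theorem 37]{source} does not apply for any choice of rate constants.

\section{Models}\label{sec:models}

We work with the class of models of \cite{source}. There are $n$ species $A_1,\dots,A_n$ with concentrations $x\in\RRpp^n$, and $r$ reactions:
\begin{equation}\label{eq:crn}
\dot x=f(x)=\sum_{j=1}^r v_j(x)\,S_j,\qquad v_j(x)=k_jx^{\alpha_j},\qquad k\in\RRpp^r .
\end{equation}
The vectors $S_j$ are the columns of the integer stoichiometric matrix $S$, of rank $s\ge1$. Each reaction has its own rate constant. A network is of {\bf mass action} type if its reactions are the edges $\alpha_j\to\beta_j$ of a directed graph of complexes and $S_j=\beta_j-\alpha_j$. It is then {\bf weakly reversible} if each edge lies on a directed cycle.

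A {\bf scaling} is a pair of rational vectors $(e,d)$. We set $k_j=\eps^{e_j}\bar k_j$ and $x_i=\eps^{d_i}y_i$ with $0<\eps\le1$. The {\bf flux order} of reaction $j$ is $w_j=e_j+\ip{d}{\alpha_j}$. With $\bar v_j(y)=\bar k_jy^{\alpha_j}$, system \eqref{eq:crn} becomes
\begin{equation}\label{eq:scaled}
\dot y=M(\eps)\,\bar v(y),\qquad M_{ij}(\eps)=S_{ij}\,\eps^{w_j-d_i}.
\end{equation}
Unless stated otherwise, the scaling is arbitrary. Products, quotients, logarithms and exponentials of vectors are taken componentwise, $|\cdot|$ is the maximum norm, and $\eps^\infty=0$.

\section{Approximate Conservation Laws}\label{sec:laws}

A {\bf pool} is a linear form $\ip{c}{x}$ with $c\neq0$. It {\bf contains} the species $i$ with $c_i\ne0$. Its concentration, flux and timescale orders are
\[
d(c)=\min\{d_i\mid c_i\ne0\},\qquad w(c)=\min\{w_j\mid \ip{c}{S_j}\ne0\},\qquad \mu(c)=w(c)-d(c).
\]
Thus the rescaled pool $\eps^{-d(c)}\ip cx$ changes at a rate of order $\eps^{\mu(c)}$. A larger $\mu(c)$ means a slower pool, and $\mu(c)=\infty$ characterizes exact conservation laws. We write $\mu_i$ for the timescale order of the species $x_i$.

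The {\bf truncated system} keeps in equation $i$ only the terms with $w_j-d_i=\mu_i$. Its stoichiometric matrix is denoted by $S^{(1)}$. As in \cite[Definition 3]{source}, an {\bf approximate conservation law} is a function, independent of $k$, which is a first integral of the truncated system for all $k$. With this definition, monomial and polynomial laws carry no more information than linear ones.

\begin{proposition}\label{prop:linear}
The gradient of a $C^1$ approximate conservation law $\phi$ lies everywhere in the left kernel of $S^{(1)}$. Hence $\phi$ is a function of the linear approximate conservation laws.
\end{proposition}

\begin{proof}
The sum $\sum_jk_jx^{\alpha_j}\ip{\nabla\phi}{S^{(1)}_j}$ vanishes for all $k$, so each of its terms vanishes. Therefore $\phi$ is constant on each convex set $(x+\operatorname{im}S^{(1)})\cap\RRpp^n$.
\end{proof}

The same proof applies to a subsystem of fast variables. In particular, if any set of laws is complete, then the set of linear laws is complete.

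Consider now linearly independent pools $c_1,\dots,c_n$, numbered so that their orders $\sigma_i=\mu(c_i)$ are non-decreasing. Define matrices by
\[
C(\eps)_{ii'}=(c_i)_{i'}\,\eps^{d_{i'}-d(c_i)},\qquad N(\eps)_{ij}=\ip{c_i}{S_j}\,\eps^{w_j-w(c_i)},
\]
where row $i$ of $N(\eps)$ is zero if $\sigma_i=\infty$. They have limits $C_0$ and $N_0$ as $\eps\to0$. The rescaled pools $z=C(\eps)y$ satisfy
\begin{equation}\label{eq:standard}
\dot z=\diag(\eps^{\sigma})N(\eps)\,\bar v(y),\qquad\text{because}\qquad C(\eps)M(\eps)=\diag(\eps^\sigma)N(\eps).
\end{equation}

\begin{definition}
The system of pools is {\bf adapted} if $C_0$ is invertible and the rows of $N_0$ with $\sigma_i<\infty$ are linearly independent.
\end{definition}

For an adapted system, exactly $s$ of the $\sigma_i$ are finite, and the truncation of \eqref{eq:standard} is
\begin{equation}\label{eq:trunc}
\dot z_i=\eps^{\sigma_i}F_i(z),\qquad F(z)=N_0\,\bar v(C_0^{-1}z).
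\end{equation}
When dealing with \eqref{eq:trunc} we identify $y$ with $z=C_0y$.

\section{Model Reduction Using Approximate Conservation Laws}\label{sec:reduction}

\subsection{Elimination of the Approximate Conservation Laws}

Algorithm~\ref{alg:pools} is Gaussian elimination on $S$, with pivots selected by their orders.

\begin{algorithm}[ht]
\caption{\label{alg:pools}$\operatorname{AdaptedPools}$}
\begin{algorithmic}[1]
\REQUIRE The matrix $S$ and the orders $d$, $w$.
\ENSURE An adapted system of pools.
\STATE Let $c_i$ be the $i$-th coordinate vector, for $1\le i\le n$. All indices are unmarked.
\WHILE{$\ip{c_i}{S_j}\ne0$ for some unmarked $i$ and some $j$}
\STATE Choose such a pair $(i,j)$ with $w_j-d_i$ minimal, and mark $i$.
\STATE For all unmarked $i'$, set $c_{i'}:=c_{i'}-\bigl(\ip{c_{i'}}{S_j}/\ip{c_i}{S_j}\bigr)c_i$.
\ENDWHILE
\STATE Renumber the species in the order of marking, unmarked ones last. Set $\sigma_i:=\mu(c_i)$.
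\STATE\label{line:clean} For each $i$: if $\mu_i=\sigma_i$, replace $c_i$ by the $i$-th coordinate vector; otherwise delete from $c_i$ all species $i'$ with $\mu_{i'}=\sigma_i$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:elim}
For every network and every scaling, Algorithm~\ref{alg:pools} returns after $s$ pivot steps an adapted system in which each pool is either a single species or strictly slower than all the species it contains. Every adapted system has the following properties.
\begin{enumerate}[label=(\alph*)]
\item No approximate conservation law remains. If $p\le s$ and a $C^1$ function $\phi(z)$ satisfies $\sum_{i\le p}\eps^{\sigma_i}F_i\,\partial_i\phi=0$ for all $\bar k$, then $\partial_1\phi=\dots=\partial_p\phi=0$.
\item For $1\le p\le s$,
\begin{equation}\label{eq:minors}
\sigma_1+\dots+\sigma_p=\min\Bigl\{\sum_{j\in I'}w_j-\sum_{i\in I}d_i\ \Big|\ \#I=\#I'=p,\ \det S_{II'}\neq0\Bigr\}.
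\end{equation}
\item The orders are optimal. Let $\phi^\eps=(\phi^\eps_1,\dots,\phi^\eps_n)$ be $C^1$ maps, independent of $\bar k$, such that $D\phi^\eps(y)$ tends to an invertible matrix at some point $y$. Suppose that, at this point and for every $\bar k$, the derivative of $\phi_i^\eps$ along \eqref{eq:scaled} is $O(\eps^{\nu_i})$, where $\nu_1\le\dots\le\nu_n$. Then $\nu_i\le\sigma_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the properties of an adapted system.

(a) The coefficient of each $\bar k_j$ vanishes. This is a linear relation between the first $p$ rows of $N_0$ with coefficients $\eps^{\sigma_i}\partial_i\phi$, so these coefficients are zero.

(b) The right hand side of \eqref{eq:minors} is the least order of a $p\times p$ minor of $M(\eps)$. The matrices $C(\eps)$ and $C(\eps)^{-1}$ are bounded. By the Cauchy--Binet formula, this least order is therefore the same for $\diag(\eps^\sigma)N(\eps)$. There it equals $\sigma_1+\dots+\sigma_p$, since the first $p$ rows of $N_0$ are independent.

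(c) By linearity in $\bar k$, row $i$ of $D\phi^\eps M(\eps)$ is $O(\eps^{\nu_i})$. The first $s$ rows of $N(\eps)$ have a bounded right inverse. By \eqref{eq:standard}, the entry $(i,i')$ of $D\phi^\eps C(\eps)^{-1}$ is thus $O(\eps^{\nu_i-\sigma_{i'}})$ for $i'\le s$. If $\nu_p>\sigma_p$, all entries with $i\ge p\ge i'$ tend to zero. The limit matrix then has a zero block of size $(n-p+1)\times p$ and is singular, a contradiction.

We turn to the algorithm. Let $(i,j)$ be a pivot, and let $i'$ be unmarked with $\ip{c_{i'}}{S_j}\ne0$. Minimality gives $w_j=w(c_i)$ and $d_{i'}\le d_i$. By induction, each $c_{i'}$ has coefficient one at species $i'$, and otherwise contains only previously marked species of order at least $d_{i'}$. Hence $d(c_{i'})=d_{i'}$ throughout. Also $w(c_{i'})\le w_j=w(c_i)$, so the update does not decrease $w(c_{i'})$. It follows that the $\sigma_i$ are non-decreasing and that $\mu_i\le\sigma_i$.

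After renumbering, $C_0$ is unit lower triangular. Each pivot entry survives in $N_0$, and the later rows vanish in its column. Thus the system is adapted before line~\ref{line:clean}, and there are $s$ pivots.

Line~\ref{line:clean} preserves the triangular form and the equalities $d(c_i)=d_i$. A deleted species $i'$ has flux order $\sigma_i+d_{i'}\ge\sigma_i+d_i$. Hence the new pools satisfy $w(c_i)\ge\sigma_i+d_i$, and \eqref{eq:standard} holds for them with the old $\sigma$ and a convergent matrix $N(\eps)$. If the first $s$ rows of its limit were dependent, all $s\times s$ minors of $M(\eps)$ would be $o(\eps^{\sigma_1+\dots+\sigma_s})$, contrary to (b). So the new system is adapted and has the same orders. Finally, a species $i'$ of $c_i$ satisfies $\mu_{i'}\le\sigma_{i'}\le\sigma_i$, and line~\ref{line:clean} excludes equality unless the pool is a single species.
\end{proof}

\subsection{Non-degeneracy of the Quasi-equilibria}

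Fix an adapted system. Let $\theta_1<\dots<\theta_m$ be the distinct finite values of the $\sigma_i$, and let $n_l=\#\{i\mid\sigma_i\le\theta_l\}$, with $n_0=0$. The {\bf quasi-equilibrium variety} of level $l$ is
\[
\cM_l=\{y\in\RRpp^n\mid F_1=\dots=F_{n_l}=0\}.
\]
A {\bf class of level $l$} is a non-empty subset of $\RRpp^n$ on which the slower variables $b=(z_i)_{i>n_l}$ take a given value. Let $\Delta_l$ be the leading principal minor of order $n_l$ of $D_zF$, with $\Delta_0=1$. Where $\Delta_{l-1}\ne0$, let $\Lambda_l$ be the Schur complement of the leading block of order $n_{l-1}$ in the leading block of order $n_l$.

In this notation, the slower pools are complete at a point of $\cM_l$ if $\Delta_l\ne0$ there. The conclusion of \cite[Theorem 37]{source} is $\Delta_1\cdots\Delta_l\ne0$. The chain $\cM_0\supset\dots\supset\cM_m$ is {\bf hyperbolically attractive} if, in addition, the eigenvalues of $\Lambda_l$ have negative real parts on $\cM_l$, for all $l$ \cite{kruff,source}.

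\begin{theorem}\label{th:generic}
For every network, every scaling and every level $l$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item There is a non-zero polynomial $\Xi_l(\bar k,b)$ such that, whenever $\Xi_l(\bar k,b)\ne0$, all points of $\cM_l$ in the class $b$ satisfy $\Delta_l\ne0$.
\item Let $l'<l$. If $\Delta_{l'}\ne0$ at one point of $\cM_l$ for one value of $\bar k$, then $\Xi_l$ can be chosen so that the points in (a) also satisfy $\Delta_{l'}\ne0$.
\item No other linear change of variables does better. Let $T(\eps)$ be independent of $\bar k$ and tend to an invertible matrix. Suppose that $T(\eps)M(\eps)=\diag(\eps^\nu)N'(\eps)$ with $N'(\eps)$ convergent and $\nu$ non-decreasing, and that $\nu_p<\nu_{p+1}$. Let $\Delta'$ be the analogue of $\Delta_l$ for the first $p$ variables of $T(\eps)y$. If $\Delta'(y)\ne0$, then $p=n_{l'}$ for some $l'$ and $\Delta_{l'}(y)=\Delta'(y)$.
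\end{enumerate}
\end{theorem}

Here $\nu_{n+1}=\infty$. We first relate the minors $\Delta_l$ to eigenvalues. Let $\chi_p(W)$ denote the sum of the principal $p\times p$ minors of $W$, which is invariant under similarity.

\begin{lemma}\label{lem:spec}
Let $W(\eps)$ be similar to $\diag(\eps^\nu)G(\eps)$, where $\nu$ is non-decreasing and $G(\eps)\to G_0$. Then $\chi_p(W)=O(\eps^{\nu_1+\dots+\nu_p})$. If $\nu_p<\nu_{p+1}$, then $\eps^{-(\nu_1+\dots+\nu_p)}\chi_p(W)$ tends to the leading principal minor of order $p$ of $G_0$. If $\nu=\sigma$, $G_0=D_zF$ and $\Delta_{l-1}\ne0$, then each eigenvalue of $\Lambda_l$ is a limit of eigenvalues of $\eps^{-\theta_l}W(\eps)$.
\end{lemma}

\begin{proof}
The principal minor with index set $I$ carries the factor $\prod_{i\in I}\eps^{\nu_i}$. This gives the first two claims. For the third, multiply each row $i\le n_{l-1}$ of $\lambda-\eps^{-\theta_l}\diag(\eps^\sigma)G(\eps)$ by $\eps^{\theta_l-\sigma_i}$. The determinant then tends, as a polynomial in $\lambda$, to $\pm\lambda^{n-n_l}\Delta_{l-1}\det(\lambda-\Lambda_l)$. The roots of this non-zero polynomial are limits of roots.
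\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
For (a) and (b) we use the argument of \cite{fhp}. Let $\mathcal E=\{(\bar k,y)\mid y\in\cM_l\}$, and let $N^{[l]}$ consist of the first $n_l$ rows of $N_0$. The derivative of $(F_1,\dots,F_{n_l})$ with respect to $\bar k$ is $N^{[l]}\diag(y^{\alpha_j})$. It is surjective because the pools are adapted. Hence $\mathcal E$ is empty or a manifold of dimension $r+n-n_l$. Its projection to $(\bar k,b)$ is a map between manifolds of equal dimension, whose critical points are those with $\Delta_l=0$. The set of critical values is null by Sard's theorem, and semi-algebraic by the Tarski--Seidenberg theorem. It is therefore contained in an algebraic hypersurface. This proves (a).

The map $(\bar k,y)\mapsto(\bar v,y)$ identifies $\mathcal E$ with a convex open subset of $\ker N^{[l]}\times\RR^n$, on which $\Delta_{l'}$ is a rational function. If this function is not identically zero, its zero set is null and semi-algebraic, and so is the projection of that set. This proves (b).

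For (c), apply Lemma~\ref{lem:spec} to the Jacobian $W$ of \eqref{eq:scaled} at $y$, in both systems of variables. The quantity $\chi_p(W)$ has exact order $\nu_1+\dots+\nu_p$ and is $O(\eps^{\sigma_1+\dots+\sigma_p})$. Since $\nu_i\le\sigma_i$ by Theorem~\ref{th:elim}(c), we get $\nu_i=\sigma_i$ for $i\le p$, and $\sigma_{p+1}\ge\nu_{p+1}>\sigma_p$. So $p=n_{l'}$ for some $l'$, and both determinants equal $\lim\eps^{-(\sigma_1+\dots+\sigma_p)}\chi_p(W)$.
\end{proof}

\begin{example}
The proviso in (b) is needed. Take the mass action network
\[
A_2\to A_1+A_2,\qquad A_1\to A_2,\qquad 2A_1+2A_2\to3A_1,
\]
with $d=(0,-1)$ and $w=0$. The species themselves are adapted, with $\sigma=(0,1)$, $F_1=\bar v_1-\bar v_2+\bar v_3$ and $F_2=\bar v_2-2\bar v_3$. For every $\bar k$, the set $\cM_2$ is a single point, at which $\Delta_1=-F_2/y_1=0$.
\end{example}

\subsection{Validity of the Scaling for All Times}

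The orders $\mu(c)$ describe a solution only as long as $y$ stays bounded and away from zero. We now give a combinatorial condition under which this holds forever.

\begin{definition}
A scaling is {\bf endotactic} if, for every $a\in\RR^n$ and every reaction $j$ with $\ip a{S_j}>0$, there is a reaction $j'$ such that $w_{j'}\le w_j$ and
\begin{equation}\label{eq:endo}
\ip a{S_{j'}}<0,\qquad \ip a{\alpha_{j'}-\alpha_j}>0 .
\end{equation}
A scaling of a mass action network is {\bf weakly reversible} if each reaction $j$ lies on a directed cycle of reactions $j'$ with $w_{j'}\le w_j$.
\end{definition}

The first condition says that all subnetworks $\{j\mid w_j\le w\}$ are endotactic in the sense of \cite{cnp}. The second implies the first. Indeed, follow the cycle from $\beta_j$, and let $j'$ be the first reaction that takes $\ip a\cdot$ below $\ip a{\beta_j}$.

\begin{theorem}\label{th:alltime}
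Let the scaling be endotactic and fix $\bar k$.
\begin{enumerate}[label=(\alph*)]
\item For every compact $Y\subset\RRpp^n$ there is a compact $Y'\subset\RRpp^n$ such that, for all $\eps\in(0,1]$, the solutions of \eqref{eq:scaled} starting in $Y$ exist and stay in $Y'$ for all $t\ge0$. In particular, the derivative of each rescaled pool is $O(\eps^{\mu(c)})$ uniformly in $t\ge0$.
\item Every class of level $l$ meets $\cM_l$.
\end{enumerate}
\end{theorem}

The proof needs a lemma on piecewise affine functions. Given a finite set $A\subset\RR^n$ and offsets $b_a\in\RR$, we call $a\in A$ {\bf active} at $x$ if it maximizes $\ip ax-b_a$.

\begin{lemma}\label{lem:affine}
Let $E:\RR^n\to\RRpp$ be any function. There are a finite set $\cA\subset\RR^n$ and $L_0>0$ with the following property. For all $L\ge L_0$ and all $x^\circ\in\RRpp^n$, one can choose a non-empty $A\subset\cA$ and offsets $b_a$ such that
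\[
|a-p|<E(a)\quad\text{whenever $|p|\le1$ and $a$ is active at $x^\circ e^{Lp}$.}
\]
\end{lemma}

The case $x^\circ=(1,\dots,1)$ is the affine approximation lemma of \cite{openai}, which is also proved by induction and by gluing along the largest coordinate. What is new here is that $\cA$ and $L_0$ do not depend on $x^\circ$. We obtain this by sorting the coordinates and by replacing the exponential with an arbitrary rapidly increasing function.

\begin{proof}
Call $X:[0,\infty)\to\RRpp$ {\em $L$-steep} if $X(h')\ge e^{L(h'-h)}X(h)$ for all $h'\ge h$. We apply $X$ to vectors componentwise. Let $Q_n(t)=\{a\mid t\ge a_1\ge\dots\ge a_n\ge0\}$.

\medskip\noindent{\em Step 1: sorted coordinates.} We prove the following claim by induction on $n$.

{\em Let $t\ge0$ and $E:Q_n(t)\to\RRpp$. There are a finite set $A\subset Q_n(t)$ containing $(t,\dots,t)$, for each $a\in A$ a list of at most $n$ numbers in $[0,t)$, and $L_0>0$, as follows. Let $L\ge L_0$, let $X$ be $L$-steep, and let $b_a$ be the sum of the values of $X$ on the list of $a$. If $P_1\ge\dots\ge P_n\ge0$ and $a$ is active at $X(P)$, then $|a_i-\min(P_i,t)|<E(a)$ for all $i$.}

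The cases $n=0$ and $t=0$ are trivial. For each $\tau\in[0,t]$, apply the claim to $Q_{n-1}(\tau)$ and $E(\tau,\cdot)/2$, and call the resulting set $A_\tau$. Choose $\eta(\tau)>0$ so small that
\begin{itemize}
\item $\eta(\tau)\le E(\tau,a')/2$ for all $a'\in A_\tau$;
\item all entries of the lists of $A_\tau$ are at most $\tau-\eta(\tau)$;
\item the interval $I_\tau=(\tau-\eta(\tau),\tau+\eta(\tau))$ contains $0$ or $t$ only if that point is its center.
\end{itemize}
Take a minimal finite cover of $[0,t]$ by these intervals, with centers $0=\tau_0<\dots<\tau_q=t$. No interval contains another, so their left endpoints and their right endpoints are ordered like their centers. Hence consecutive intervals overlap, and we can choose
\[
h_\ell\in I_{\tau_{\ell-1}}\cap I_{\tau_\ell}\cap(\tau_{\ell-1},\tau_\ell),\qquad 1\le\ell\le q.
\]
Let $A$ consist of all $(\tau_\ell,a')$ with $a'\in A_{\tau_\ell}$. The list of $(\tau_\ell,a')$ is that of $a'$, together with $h_\ell$ if $\ell\ge1$. For $\ell=0$ the only vector is $0$, with offset zero. For $\ell\ge1$ the offset lies between $X(h_\ell)$ and $nX(h_\ell)$.

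Let $a=(\tau_\ell,a')$ be active at $X(P)$. Comparison with $0$ and with $(\tau_{\ell+1},\dots,\tau_{\ell+1})$ gives
\[
nt\,X(P_1)\ge X(h_\ell)\quad\text{if }\ell\ge1,\qquad(\tau_{\ell+1}-\tau_\ell)X(P_1)\le nX(h_{\ell+1})\quad\text{if }\ell<q .
\]
By steepness, these inequalities imply $P_1\ge h_\ell-O(1/L)$ and $P_1\le h_{\ell+1}+O(1/L)$ respectively, with constants independent of $X$ and $P$. For large $L$ we conclude that
\[
|\min(P_1,t)-\tau_\ell|<\eta(\tau_\ell)\le E(a)/2 .
\]
Moreover, $a'$ is active in $A_{\tau_\ell}$ at $X(P_2,\dots,P_n)$. Hence $|a_i-\min(P_i,\tau_\ell)|<E(a)/2$ for $i\ge2$. Since $P_i\le P_1$, the numbers $\min(P_i,t)$ and $\min(P_i,\tau_\ell)$ differ by less than $\eta(\tau_\ell)$. The claim follows.

\medskip\noindent{\em Step 2: arbitrary order.} Let $E$ be a positive function on $[0,t]^n$. Apply Step~1 to the minimum of $E$ over all permutations of the coordinates. Enlarge $A$ by all permutations of its elements, keeping the offsets. If $a$ is active at $X(P)$ and $P_i>P_{i'}$, then $a_i\ge a_{i'}$, since otherwise exchanging these entries would increase $\ip a{X(P)}$. So one permutation sorts both $a$ and $P$, and the sorted $a$ is active at the sorted point. Therefore $|a-P|<E(a)$ for every $P\in[0,t]^n$ and every $a$ active at $X(P)$.

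\medskip\noindent{\em Step 3: arbitrary scales.} Let $t=4n+1$. For each $o\in[0,4n]^n$, apply Step~2 to $E(\cdot-o)/2$. This gives a finite set $A^o$ and a threshold $L_o$. Put $\rho_o=\min\{E(a-o)/2\mid a\in A^o\}$. Finitely many of the open balls with center $o$ and radius $\rho_o$ cover $[0,4n]^n$. Let $\cA$ be the union of the corresponding sets $A^o-o$, and let $L_0$ be the largest of their thresholds.

Given $L\ge L_0$ and $x^\circ$, put $\lambda=L^{-1}\log x^\circ$ and
\[
U=[\max_i\lambda_i,\infty)\cup\bigcup_i[\lambda_i-2,\lambda_i+2].
\]
Let $\psi(h)$ be the Lebesgue measure of $U\cap(-\infty,h]$. The function $\psi$ is non-decreasing, $1$-Lipschitz, and maps $\RR$ onto $[0,\infty)$. If $\psi^{-1}$ is any right inverse, then $X=\exp(L\psi^{-1})$ is $L$-steep. The point $o'=\psi(\lambda)$ lies in $[2,4n]^n$. Since $\psi$ has slope one on $[\lambda_i-2,\lambda_i+2]$, we have
\[
X(o'+p)=x^\circ e^{Lp}\qquad\text{for }|p|\le1 .
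\]
Choose a ball of the cover containing $o'$, with center $o$. Take $A=A^o-o$, with the offsets that Step~2 assigns to $A^o$ for this $X$. Subtracting $o$ from all vectors does not change which ones are active. Thus an active $a\in A$ satisfies
\[
|a-p|\le|(a+o)-(o'+p)|+|o'-o|<E(a)/2+E(a)/2 .\qedhere
\]
\end{proof}

The passage from this lemma to an invariant polytope follows \cite{openai}, with attention to the constants.

\begin{proposition}\label{prop:trap}
Fix a network and numbers $K,R>0$. There is $L>0$ with the following property. Let $k$ and $x^\circ\in\RRpp^n$ be such that, whenever $\ip a{S_j}>0$, some $j'$ satisfies \eqref{eq:endo} and $v_j(x^\circ)\le Kv_{j'}(x^\circ)$. Put $\cB(R)=\{x\mid|\log(x/x^\circ)|\le R\}$. Then \eqref{eq:crn} has a forward invariant convex polytope $\cP$ with
\[
\cB(R)\subset\cP\subset\cB(L).
\]
Moreover, for all $x^0\in\cP$ and $T>0$, the equation $x=x^0+Tf(x)$ has a solution in $\cP$, and $\cP$ contains a steady state.
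\end{proposition}

\begin{proof}
Let $\Gamma$ consist of the coordinate vectors and the differences $\alpha_{j'}-\alpha_j$. Let $E(a)$ be the minimum of $1/2$ and the numbers $|\ip a\gamma|/(2\|\gamma\|_1)$, over all $\gamma\in\Gamma$ with $\ip a\gamma\ne0$. Take $\cA$ and $L_0$ from Lemma~\ref{lem:affine}. Choose $\kappa\in(0,1/2]$ such that every non-zero number $\ip a\gamma$ or $\ip a{S_j}$, with $a\in\cA$ and $\gamma\in\Gamma$, has modulus in $[2\kappa,1/\kappa]$. Then choose $L\ge L_0$ with
\[
L\kappa>R,\qquad 2\kappa^2e^{L\kappa}\ge rK .
\]
None of these choices involves $k$ or $x^\circ$.

Let $A$ and $b_a$ be given by the lemma. Let $a$ be active at $x=x^\circ e^u\in\cB(L)$. By the choice of $E$,
\begin{equation}\label{eq:sign}
\ip a\gamma\ne0\ \Longrightarrow\ \ip u\gamma\text{ has the sign of }\ip a\gamma\text{ and }|\ip u\gamma|>L\kappa\qquad(\gamma\in\Gamma).
\end{equation}
If $\ip a{S_j}>0$, take $j'$ from the hypothesis. Then $v_j(x)\le Ke^{-L\kappa}v_{j'}(x)$ by \eqref{eq:sign}, and so
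\[
v_j(x)\ip a{S_j}\le r^{-1}v_{j'}(x)\,|\ip a{S_{j'}}| .
\]
Summing over these $j$ gives $\ip a{f(x)}\le0$. Hence $\Phi(x)=\max_{a\in A}(\ip ax-b_a)$ does not increase along solutions in $\cB(L)$.

By \eqref{eq:sign} for the coordinate vectors, only $a=0$ can be active on $\cB(R)$. Let $\cP\subset\RR^n$ be the set where $0$ is active. It is a convex polyhedron containing $\cB(R)$, and it is the set where $\Phi$ is minimal. It misses the boundary of $\cB(L)$ because $E(0)=1/2$. By convexity it lies in the interior of $\cB(L)$, and thus it is forward invariant.

Let $\Pi$ be the Euclidean projection onto $\cP$. By Brouwer's theorem there is $x\in\cP$ with $x=\Pi(x^0+Tf(x))$. The vector $\nu=x^0+Tf(x)-x$ lies in the normal cone of $\cP$ at $x$, which is generated by the active vectors. So $\ip\nu{f(x)}\le0$ and $\ip\nu{x^0-x}\le0$, whence $\nu=0$. Any limit point of these solutions as $T\to\infty$ is a steady state.
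\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alltime}]
Take $x^\circ=\eps^d$, so that $v_j(x^\circ)=\bar k_j\eps^{w_j}$. The hypothesis of Proposition~\ref{prop:trap} holds with $K=\max_j\bar k_j/\min_j\bar k_j$, for all $\eps\le1$. This proves (a).

For (b), take $y^0$ in the given class and $T=\eps^{-\theta}$, where $\theta_l<\theta<\theta_{l+1}$ and $\theta_{m+1}=\infty$. Proposition~\ref{prop:trap} and \eqref{eq:standard} give points $y(\eps)$ in a fixed compact subset of $\RRpp^n$ with
\[
C(\eps)\bigl(y(\eps)-y^0\bigr)=\diag(\eps^{\sigma_i-\theta})N(\eps)\,\bar v(y(\eps)).
\]
Let $y$ be a limit point as $\eps\to0$. The rows $i\le n_l$ show that $y\in\cM_l$. The other rows show that $y$ lies in the class of $y^0$.
\end{proof}

For a mass action network, a {\bf circulation} is a vector $J\in\RR^r$ whose sums over the incoming and the outgoing reactions agree at each complex. It satisfies $SJ=0$. A point $x^\circ$ is a {\bf complex-balanced equilibrium} if $v(x^\circ)$ is a circulation.

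\begin{corollary}\label{cor:cb}
For every mass action network and $R>0$ there is $L$ such that, for all rate constants and every complex-balanced equilibrium $x^\circ$, the bound $|\log(x(0)/x^\circ)|\le R$ implies $|\log(x(t)/x^\circ)|\le L$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Put $J=v(x^\circ)$. Consider the set of complexes reachable from $\beta_j$ through reactions with flux at least $J_j/r$. Its total outflow is less than $J_j$. Its inflow is therefore less than $J_j$ too, so it contains $\alpha_j$. Hence $j$ lies on a cycle with fluxes at least $J_j/r$, and Proposition~\ref{prop:trap} applies with $K=r$.
\end{proof}

\subsection{Hyperbolically Attractive Chains and Convergence}

In this subsection the network is of mass action type. We need complex balance only to leading order.

\begin{definition}
A point $y^*\in\RRpp^n$ is a {\bf balanced state} if, for each flux order $w$, there is a circulation $J^{(w)}$, with entries of any sign, such that $J^{(w)}_j=\bar v_j(y^*)$ when $w_j=w$, and $J^{(w)}_j=0$ when $w_j>w$.
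\end{definition}

\begin{remark}\label{rem:balanced}
If $y^*$ is balanced, then $\sum_{w'\le w}\eps^{w'}J^{(w')}$ is, for small $\eps$, a positive circulation on the subnetwork $\{j\mid w_j\le w\}$. Hence the scaling is weakly reversible.

Any positive limit of rescaled complex-balanced equilibria is a balanced state. Indeed, divide the balance equations by $\eps^w$. The net flow at the complexes caused by the reactions of order $w$ then lies, up to $o(1)$, in the linear span of the net flows of the reactions of smaller order, and this span is closed.

In particular, a weakly reversible scaling of a network of deficiency zero has a balanced state for every $\bar k$. Proposition~\ref{prop:trap} provides rescaled steady states in a fixed compact set, and in deficiency zero all positive steady states are complex-balanced \cite{feinberg}.
\end{remark}

When all $d_i$ are equal, we may subtract their common value from $d$ and $w$ without changing \eqref{eq:scaled}. We then assume $d=0$ and put $V_l=\operatorname{span}\{S_j\mid w_j\le\theta_l\}$, with $V_0=0$. Let $g>0$ be such that distinct flux orders differ by at least $g$.

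\begin{theorem}\label{th:balanced}
Let $y^*$ be a balanced state.
\begin{enumerate}[label=(\alph*)]
\item For any concentration orders, $y^*\in\cM_m$. For all $l$, we have $\Delta_l(y^*)\ne0$, and the eigenvalues of $\Lambda_l(y^*)$ have negative real parts.
\item If $d=0$, then $\cM_l=\{y\mid\log(y/y^*)\perp V_l\}$, and the whole chain is hyperbolically attractive. The class of level $l$ of a point $y$ meets $\cM_l$ in exactly one point $\pi_l(y)$, which depends smoothly on $y$.
\item Let $d=0$ and $y^0\in\RRpp^n$, and put $p_l=\pi_l(y^0)$, with $\pi_0$ the identity. For $1\le l\le m$, the reduced system
\begin{equation}\label{eq:reduced}
\frac{d\eta_l}{d\tau}=f_l(\eta_l):=D\pi_{l-1}(\eta_l)\sum_{w_j=\theta_l}\bar v_j(\eta_l)S_j,\qquad\eta_l(0)=p_{l-1},
\end{equation}
has a global solution in $\cM_{l-1}$ that tends exponentially to $p_l$. The solution of \eqref{eq:scaled} with $y(0)=y^0$ satisfies
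\begin{equation}\label{eq:error}
\sup_{t\ge0}\Bigl|\,y(t)-p_m-\sum_{l=1}^m\bigl(\eta_l(\eps^{\theta_l}t)-p_l\bigr)\Bigr|=O(\eps^g),
\end{equation}
uniformly for $y^0$ in compact subsets of $\RRpp^n$.
\end{enumerate}
\end{theorem}

In the pool variables, \eqref{eq:reduced} is the nested reduction of \cite{kruff,source}. The faster pools are slaved, the pools of order $\theta_l$ satisfy $dz_i/d\tau=F_i$, and the slower pools are constant.

\begin{proof}[Proof of (a)]
For small $\eps$, the vector $J=\sum_w\eps^wJ^{(w)}$ is a positive circulation with $J_j=\eps^{w_j}(\bar v_j(y^*)+o(1))$. From $SJ=0$ we get $N(\eps)(\eps^{-w}J)=0$. Letting $\eps\to0$ gives $y^*\in\cM_m$.

Let $\alpha$ be the matrix with columns $\alpha_j$, and put
\[
B=-S\diag(J)\,\alpha^\T,\qquad H=\diag(\eps^{d_i}y_i^*).
\]
The matrix $W=-H^{-1}B$ is similar to $M(\eps)\diag(\eps^{-w}J)\,\alpha^\T\diag(y^*)^{-1}$. By \eqref{eq:standard}, it is therefore similar to $\diag(\eps^\sigma)G(\eps)$, where $G(\eps)$ tends to $D_zF$ at $y^*$.

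Write $J$ as a positive combination of directed cycles, each of length at most $r$. Let $\xi\in\mathbb C^n$, and let $h_1,h_2,\dots$ be the values of the linear form $\ip\cdot\xi$ on the successive complexes of one cycle, indexed cyclically. Up to its weight, this cycle contributes
\[
\sum_i\overline{(h_i-h_{i+1})}\,h_i=\sum_i\overline{(h_i-h_{i+1})}\,(h_i-h_1)
\]
to $\xi^*B\xi$. The real part of this sum is $\frac12\sum_i|h_i-h_{i+1}|^2$, and its modulus is at most $r\sum_i|h_i-h_{i+1}|^2$. So the symmetric part of $B$ is $\frac12S\diag(J)S^\T$. Moreover, every eigenvalue $\lambda=-\xi^*B\xi/\xi^*H\xi$ of $W$ lies in the closed sector
\begin{equation}\label{eq:sector}
|\lambda|\le-2r\operatorname{Re}\lambda .
\end{equation}

By the Ostrowski--Taussky inequality \cite[Section 7.8]{hornjohnson}, the determinant of a real matrix with positive semidefinite symmetric part is at least the determinant of that part. We apply this to the principal submatrices of $B$ and use the Cauchy--Binet formula:
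\[
(-1)^p\chi_p(W)\ \ge\sum_{\#I=\#I'=p}(\det S_{II'})^2\,\frac{\prod_{j\in I'}(J_j/2)}{\prod_{i\in I}H_{ii}}\,.
\]
By \eqref{eq:minors}, the right hand side has exact order $\sigma_1+\dots+\sigma_p$. Lemma~\ref{lem:spec} now gives $\Delta_l\ne0$ for all $l$. It also shows that the eigenvalues of $\Lambda_l$ satisfy \eqref{eq:sector}. They are non-zero because $\det\Lambda_l=\Delta_l/\Delta_{l-1}$, so their real parts are negative.
\end{proof}

\begin{proof}[Proof of (b)]
For $d=0$, the pool $c_i$ annihilates all $S_j$ with $w_j<\sigma_i$. Row $i$ of $N_0$ consists of the numbers $\ip{c_i}{S_j}$ with $w_j=\sigma_i$, and of zeros. The independence of these rows shows that the first $n_l$ pools are independent on $V_l$. Hence $\dim V_l=n_l$, and the remaining pools form a basis of $V_l^\perp$. It follows that the classes of level $l$ are the sets $(y+V_l)\cap\RRpp^n$, and that $S_j\in V_{l-1}$ whenever $w_j<\theta_l$. Also, a point $\xi\in\cM_{l-1}$ lies in $\cM_l$ exactly when $\sum_{w_j=\theta_l}\bar v_j(\xi)S_j\in V_{l-1}$.

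Suppose that $U=\log(\xi/y^*)\perp V_l$. Then $e^{\ip{\alpha_j}U}$ is constant on each connected component of the subnetwork $\{j\mid w_j\le\theta_l\}$. Multiplying the circulations $J^{(w)}$, $w\le\theta_l$, by these factors shows that $\xi$ is a balanced state of the subnetwork. Our pools are adapted for the subnetwork and give the same $F_1,\dots,F_{n_l}$. By (a), $\xi\in\cM_l$, and $\Lambda_1,\dots,\Lambda_l$ are defined at $\xi$ and have eigenvalues with negative real parts.

We prove the converse by induction on $l$. Let $\xi\in\cM_{l-1}$, so that $U\perp V_{l-1}$, and put $h_j=\ip{S_j}U$. Since $J^{(\theta_l)}$ is a circulation,
\[
\sum_jJ_j^{(\theta_l)}\bigl(e^{\ip{\beta_j}U}-e^{\ip{\alpha_j}U}\bigr)=0 .
\]
The terms with $w_j<\theta_l$ vanish, and what remains is $\sum_{w_j=\theta_l}\bar v_j(\xi)(e^{h_j}-1)=0$. Therefore
\begin{equation}\label{eq:diss}
\sum_{w_j=\theta_l}\bar v_j(\xi)\,h_j=-\sum_{w_j=\theta_l}\bar v_j(\xi)\,(e^{h_j}-1-h_j)\qquad(\xi\in\cM_{l-1}).
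\end{equation}
If $\xi\in\cM_l$, the left hand side is zero. Then $h_j=0$ whenever $w_j=\theta_l$, that is, $U\perp V_l$.

Each class meets $\cM_l$ by Theorem~\ref{th:alltime}(b) and Remark~\ref{rem:balanced}. Two intersection points $\xi,\xi'$ satisfy $\ip{\xi-\xi'}{\log\xi-\log\xi'}=0$ and so coincide, as in \cite{hj}. The map $\pi_l$ is smooth by the implicit function theorem, since $\Delta_l\ne0$.
\end{proof}

\begin{proof}[Proof of (c)]
By Theorem~\ref{th:alltime}, the solutions starting in a compact set remain in a compact set $Y'$ independent of $\eps$. All estimates below are uniform for these solutions, and $\omega>0$ is a constant that may be decreased from line to line. The map $\pi_l$ is constant on classes and $\pi_l(y)-y\in V_l$. Hence $D\pi_l$ is constant on classes, vanishes on $V_l$, and satisfies $D\pi_l\,h-h\in V_l$ for all $h$.

\medskip\noindent{\em Step 1: relaxation.} We prove by induction on $l$ that
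\begin{equation}\label{eq:relax}
|y-\pi_l(y)|=O\bigl(e^{-\omega\eps^{\theta_l}t}+\eps^g\bigr).
\end{equation}
Put $\tau=\eps^{\theta_l}t$, $\xi=\pi_{l-1}(y)$ and $\hat\xi=\pi_l(y)=\pi_l(\xi)$. The reactions with $w_j<\theta_l$ do not move $\xi$. Thus
\begin{equation}\label{eq:xi}
\frac{d\xi}{d\tau}=f_l(\xi)+\rho,\qquad|\rho|=O(|y-\xi|+\eps^g)=O\bigl(e^{-\omega\tau/\eps^g}+\eps^g\bigr).
\end{equation}
The last bound follows from $y=\xi$ if $l=1$, and from the induction hypothesis otherwise.

Let $u=\log(\xi/\hat\xi)$, and consider the relative entropy $\mathcal H=\sum_i(\xi_iu_i-\xi_i+\hat\xi_i)$. It is comparable to $|\xi-\hat\xi|^2$. Since $\log(\hat\xi/y^*)\perp V_l$, it is the difference of the values of $\sum_iy_i(\log(y_i/y_i^*)-1)$ at $\xi$ and at $\hat\xi$. For the same reason, its gradient with respect to $\xi$ is $u$.

We have $u\perp V_{l-1}$, and $\ip u{S_j}=h_j$ when $w_j=\theta_l$. So \eqref{eq:diss} gives
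\[
\ip u{f_l(\xi)}\le-\omega\sum_{w_j\le\theta_l}\ip u{S_j}^2 .
\]
Furthermore, $\xi-\hat\xi\in V_l$ and $|\xi-\hat\xi|^2=O(\ip u{\xi-\hat\xi})$. Hence $|\xi-\hat\xi|^2$ is at most a constant times the last sum. We obtain
\[
\frac{d\mathcal H}{d\tau}\le-2\omega\mathcal H+O\bigl(|\rho|\sqrt{\mathcal H}\bigr).
\]
Integration gives $|\xi-\hat\xi|=O(e^{-\omega\tau}+\eps^g)$, and \eqref{eq:relax} follows.

By \eqref{eq:xi} and Gronwall's inequality, $\xi\to\eta_l$ as $\eps\to0$ on compact subintervals of the interval of existence of $\eta_l$. So $\eta_l$ stays in $\pi_{l-1}(Y')$ and is global. Since $f_l$ takes values in $V_l$, we have $\pi_l(\eta_l)=p_l$. The entropy estimate with $\rho=0$ gives $|\eta_l-p_l|=O(e^{-\omega\tau})$.

\medskip\noindent{\em Step 2: comparison.} We show that
\begin{equation}\label{eq:compare}
(\xi-\hat\xi)-(\eta_l-p_l)=O(\eps^g)\qquad\text{uniformly in }\tau\ge0 .
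\end{equation}
When $e^{-\omega\tau}\le\eps^g$, both terms are $O(\eps^g)$ by Step~1. Consider the interval on which $e^{-\omega\tau}\ge\eps^g$.

As coordinates on $\cM_{l-1}$ we take the vector $a$ of the pools of order $\theta_l$ evaluated at $\xi-\hat\xi$, and the vector $b$ of the slower pools of $\xi$. Then $\cM_l=\{a=0\}$. Equation \eqref{eq:reduced} reads $da/d\tau=\Psi(a,b)$, $db/d\tau=0$, where $\Psi(0,b)=0$ and $D_a\Psi(0,b)=\Lambda_l$. Using a cutoff function, we extend $\Psi$ smoothly from a neighborhood of the relevant compact set to the whole space, keeping $\Psi(0,b)=0$. We do the same with $\xi-\hat\xi$, regarded as a function of $(a,b)$.

Let $(a,b)$ and $(a^0,b^0)$ be the coordinates of $\xi(\tau)$ and $\eta_l(\tau)$. They agree at $\tau=0$. On our interval, $|a|+|a^0|=O(e^{-\omega\tau})$ and $|b-b^0|=O(\eps^g\tau)$. The difference $\delta=a-a^0$ satisfies
\[
\frac{d\delta}{d\tau}=\Lambda_l(p_l)\,\delta+O\bigl((|a|+|a^0|)\,|\delta|+|a|\,|b-b^0|+|\rho|\bigr).
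\]
By (b), $\exp(\tau\Lambda_l(p_l))$ decays exponentially, uniformly for $p_l$ in compact sets. Variation of constants gives
\[
|\delta(\tau)|=O\Bigl(\eps^g+\int_0^\tau e^{-\omega\tau'}|\delta(\tau')|\,d\tau'\Bigr),
\]
and so $\delta=O(\eps^g)$ by Gronwall's inequality. Since $\xi-\hat\xi$ vanishes at $a=0$, the left hand side of \eqref{eq:compare} is $O(|\delta|+|a|\,|b-b^0|)=O(\eps^g)$.

Finally, $V_m=\operatorname{im}S$, so $\pi_m(y)=p_m$ for all times. Summing \eqref{eq:compare} over $l$ gives \eqref{eq:error}.
\end{proof}

\begin{example}
The rate in \eqref{eq:error} is optimal. Take $A_1\rightleftharpoons A_2\rightleftharpoons A_3$ with rate constants $1,1,\eps^g,\eps^g$ and $y^0=(1,1,2)$. The approximation has equal first and second components at all times. The true difference obeys $\dot y_1-\dot y_2=-2(y_1-y_2)+\eps^g(y_2-y_3)$, and so it has exact order $\eps^g$ at $t=1$.
\end{example}

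We can now drop all the hypotheses of \cite[Theorem 37]{source} for weakly reversible scalings, whether or not the system is balanced.

\begin{corollary}\label{cor:wr}
Let the scaling be weakly reversible, with arbitrary concentration orders. For every $\bar k$, each class of level $l$ contains a point of $\cM_l$. For $(\bar k,b)$ outside a proper algebraic set, all points of $\cM_l$ in the class $b$ satisfy $\Delta_1\cdots\Delta_l\ne0$.
\end{corollary}

\begin{proof}
Existence is Theorem~\ref{th:alltime}(b). Choose a positive circulation $J^{(w)}$ on each subnetwork $\{j\mid w_j\le w\}$. For the prefactors $\bar k_j=J_j^{(w_j)}$, the point $(1,\dots,1)$ is a balanced state. By Theorem~\ref{th:balanced}(a) it lies in $\cM_l$, and no $\Delta_{l'}$ vanishes there. Now apply Theorem~\ref{th:generic}(a) and (b).
\end{proof}

\section{Conclusions}

The approximate conservation laws of a CRN can always be eliminated by linear algebra, and the resulting timescales are the best possible. Completeness is a generic property. For endotactic scalings the orders of magnitude persist along whole trajectories. For balanced networks with concentrations of a common order, the reduction is globally valid and there is nothing left to test.

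Two limitations should be kept in mind. First, we do not eliminate first integrals that depend on the rate constants or exist only for special values of them, such as those of \cite[Example 24]{source} and \cite{companion}. Where they cause degenerate quasi-equilibria, these lie over the exceptional set of Theorem~\ref{th:generic}. Second, for unequal concentration orders we obtain hyperbolicity only near balanced states, and we prove no global analogue of \eqref{eq:error}. The next section shows that global hyperbolicity fails in that case, so a global theory would have to describe jumps between branches of $\cM_l$.

\section{A case study: an autocatalytic network with reservoirs}\label{sec:case}

\subsection{Model and its scaling}

Consider the reversible mass action network
\[
2A_1+A_2+A_3\underset{k_2}{\overset{k_1}{\rightleftharpoons}}3A_1,\qquad
A_1\underset{k_4}{\overset{k_3}{\rightleftharpoons}}A_2+A_4,\qquad
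\emptyset\underset{k_6}{\overset{k_5}{\rightleftharpoons}}A_1 .
\]
It has five complexes, two linkage classes and rank three, so its deficiency is zero. We take $d=(0,0,-2,-2)$ and $e=(2,0,0,2,1,1)$, so that $A_3$ and $A_4$ are abundant. Then $w=(0,0,0,0,1,1)$, and the scaling is weakly reversible. With the net rates
\[
R_1=\bar k_1y_1^2y_2y_3-\bar k_2y_1^3,\qquad R_2=\bar k_3y_1-\bar k_4y_2y_4,\qquad R_3=\bar k_5-\bar k_6y_1,
\]
the rescaled system is
\[
\dot y_1=R_1-R_2+\eps R_3,\qquad\dot y_2=R_2-R_1,\qquad\dot y_3=-\eps^2R_1,\qquad\dot y_4=\eps^2R_2 .
\]

\subsection{Elimination of the conservation laws}

Algorithm~\ref{alg:pools} gives the pools $x_1$, $x_1+x_2$, $x_3$ and $x_3+x_4-x_2$. Their rescaled versions satisfy
\[
\dot z_1=R_1-R_2+\eps R_3,\qquad\dot z_2=\eps R_3,\qquad\dot z_3=-\eps^2R_1,\qquad\dot z_4=0 .
\]
Thus $\sigma=(0,1,2,\infty)$, although no species has timescale order one. By Theorem~\ref{th:alltime}, these orders are valid for all times. By Corollary~\ref{cor:wr}, every class of every level contains quasi-equilibria, and they are generically non-degenerate.

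\subsection{The exceptional set}

For $\bar k=(1,\dots,1)$ we have
\[
F_1=y_1^2y_2y_3-y_1^3-y_1+y_2y_4,\qquad\Delta_1=2y_1y_2y_3-y_1^2y_3-3y_1^2-1-y_4 .
\]
Both vanish at $y=(1/2,\,5/2,\,4/5,\,1/20)$. At $y=(1/2,\,5,\,2/5,\,1/40)$ we find $F_1=0$ and $\Delta_1=1/8>0$. For general $\bar k$, rescale $y_1$ and $y_2$ by a common factor, and $y_3$ and $y_4$ by suitable factors. This turns $F_1$ into a positive multiple of the expression above.

Hence, for every $\bar k$, the variety $\cM_1$ contains both degenerate and repelling points. The law $x_1+x_2$ is never complete in the sense of \cite{source}, and by Proposition~\ref{prop:linear} there is no other law to add. So \cite[Condition 36]{source} fails for all rate constants. The example also shows that the exceptional set in Theorem~\ref{th:generic} and Corollary~\ref{cor:wr} cannot be omitted. Since the network has balanced states, the hypothesis $d=0$ in Theorem~\ref{th:balanced}(b) cannot be omitted either.

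\end{document}
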